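\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\e}{\varepsilon}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\bx}{\mathbf x}

\title[A short proof of instantaneous gelation]{A short proof of instantaneous gelation for the Marcus--Lushnikov process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the Marcus--Lushnikov process of total mass $N$, two particles of sizes
$m$ and $n$ merge at rate $\alpha(m,n)/N$. Rezakhanlou proved that if
$\alpha(m,n)\ge m^q+n^q$ with $1<q<2$, then most of the mass reaches sizes of
order $\log N/\log\log N$ within a time bounded by a negative power of
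$\log N$. We give a one-page proof, which applies the generator to a single
function. It shows more: for every $q>1$, all the mass forms one particle in
expected time $O((\log N)^{1-q})$. This order is optimal. We also give a short
proof that a particle of macroscopic size appears in bounded expected time
when $\alpha(m,n)\ge(mn)^a$ with $a>1/2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $\alpha:\bN\times\bN\to(0,\infty)$ be symmetric. Smoluchowski's equation
\begin{equation}\label{SE}
\frac{df_n}{dt}=\frac12\sum_{m=1}^{n-1}\alpha(m,n-m)f_mf_{n-m}
-f_n\sum_{m=1}^\infty\alpha(m,n)f_m
\end{equation}
governs the concentrations $f_n$ of particles of size $n$ when pairs of
particles merge at rate $\alpha$. Each merger preserves mass. Nevertheless, if
$\alpha$ grows fast enough, then $\sum_n nf_n$ decreases, because mass escapes
to infinite size in finite time. This loss is called gelation.

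The Marcus--Lushnikov process is the finite random system behind \eqref{SE}.
Fix a total mass $N\ge2$. A configuration is a list $\bx=(x_1,\dots,x_K)$ of
positive integers with $x_1\ge\dots\ge x_K$ and $\sum_ix_i=N$. Thus $K=K(\bx)$
is the number of particles and $x_1$ is the largest size. The process $\bx(t)$
is the Markov chain with generator
\[
\cA F(\bx)=\frac1N\sum_{i<j}\alpha(x_i,x_j)\bigl(F(\bx^{ij})-F(\bx)\bigr),
\]
where $\bx^{ij}$ is obtained by replacing $x_i$ and $x_j$ with their sum and
reordering. This is the process of \cite{R}, where it is written in terms of
the counts $L_n=\#\{i:x_i=n\}$. We write $\bP_N$ and $\bE_N$ for its law and
expectation. The initial distribution is arbitrary unless we say otherwise.
Gelation is measured by the stopping times
\[
T_k(\delta)=\inf\Bigl\{t:\sum_{i:\,x_i(t)\ge k}x_i(t)\ge\delta N\Bigr\},\qquad
\sigma_k=\inf\{t:x_1(t)\ge k\},\qquad \tilde\tau=\sigma_N .
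\]
At the time $\tilde\tau$ of \emph{complete gelation}, only one particle is
left.

We begin with simple gelation. Suppose that $\alpha(m,n)\ge(mn)^a$ with
$a>1/2$. Escobedo, Mischler and Perthame \cite{EMP} showed that solutions of
\eqref{SE} then lose mass in finite time. For the particle system, Jeon
\cite{J1} showed that $\bE_NT_{cN^b}(\delta)$ stays bounded as $N\to\infty$,
for all $b,\delta\in(0,1)$ and $c>0$; see also \cite[Theorem~1.3]{R}. The
following version reaches sizes of order $N$.

\begin{theorem}\label{th-simple}
Assume that $\alpha(m,n)\ge\min(m,n)^{2a}$ for some $a>1/2$. Then for every
$\delta\in(0,1)$ there is a constant $C_0=C_0(a,\delta)$ such that
$\bE_N\sigma_{\delta N}\le C_0$ for all $N\ge2$.
\end{theorem}

\begin{remark}
This contains Jeon's bound, because $(mn)^a\ge\min(m,n)^{2a}$, and
$T_{cN^b}(\delta)\le\sigma_{\delta N}$ as soon as $cN^b\le\delta N$. Andreis,
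Iyer and Magnanini \cite{AIM} extended the method of \cite{J1,R} to a wide
class of rates, which includes those of Theorem~\ref{th-simple}. Our proof uses
a concave test function and H\"older's inequality, in the spirit of the
deterministic proofs of \cite{EMP} and of Fournier \cite{F}.
\end{remark}

Our main subject is instantaneous gelation. For rates such as $m^q+n^q$ with
$q>1$, van Dongen \cite{vD} argued, and Carr and da Costa \cite{CdC} proved,
that a nonzero solution of \eqref{SE} cannot conserve mass on any initial time
interval. The main theorem of Rezakhanlou's paper is a quantitative version of
this for the particle system.

\begin{theorem}[{\cite[Theorem 1.6]{R}}]\label{th-R}
Assume that $\alpha(m,n)\ge m^q+n^q$ for some $q\in(1,2)$. Let
\[
0<A<\frac q{(2-q)(6-q)},\qquad
\theta<\min\Bigl(\frac{q-1}4,\ \bar s+q-2\Bigr),
\]
where $2\bar s=\sqrt{(1+q/2)^2+2q/A}-1-q/2$. Set $k=A\log N/\log\log N$. There
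is a constant $C=C(q,\theta,A)$ such that, for all $\delta\in(0,1)$,
\begin{equation}\label{eq-R}
\bE_NT_k(\delta)\le C(1-\delta)^{-1}(\log N)^{-\theta}.
\end{equation}
\end{theorem}

Here it is understood that $N\ge3$ and $k\le N$; otherwise $k$ is negative or
exceeds the total mass. We obtain Theorem~\ref{th-R} from the following
stronger statement, which is our main result.

\begin{theorem}\label{th-main}
Assume that $\alpha(m,n)\ge m^q+n^q$ for some $q>1$. There is a constant
$C_1=C_1(q)$ such that, for all $N\ge2$,
\begin{equation}\label{eq-main}
\bE_N\tilde\tau\le C_1(\log N)^{1-q}.
\end{equation}
\end{theorem}

\begin{remark}
(i) The proof of Theorem~\ref{th-R} in \cite{R} uses one sequence of stopping
times for the mass in large particles and a second for truncated high moments.
It also needs a marked particle to handle large jumps, and an analysis of the
recursion that defines the moment thresholds. Here these steps are replaced by
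one pointwise lower bound on $\cA V$, for an explicit function $V$.

(ii) We keep several earlier ideas. Following the growth of a rapidly
increasing moment goes back to \cite{vD,CdC}. The number of particles is used
as a test function in \cite[Lemma~4.1]{R}, and in \cite[Section~4]{R} one large
particle is used to absorb the rest. Our weight \eqref{psi} comes from the
classical Laplace transform of the passage times of a pure birth process. Such
products also occur in the study by Ball et al.\ \cite{BCSZ} of particles that
absorb only monomers. The simplification comes from using this bounded weight
in place of a power, and taking the logarithm of the resulting moment.
\end{remark}

Our last topic is the exact order of $\tilde\tau$. Under the stronger
assumption $\alpha(m,n)\ge m^qn+n^qm$, Jeon \cite{J2} proved that gelation is
instantaneous and complete, and \cite[Theorem~1.7]{R} gives the bound
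$\bE_N\tilde\tau=O\bigl((\log\log N/\log N)^{q-1}\bigr)$.
Theorem~\ref{th-main} contains this bound and removes the double logarithm. No
further improvement in the order is possible, under either assumption.

\begin{theorem}\label{th-sharp}
Assume that $m^q+n^q\le\alpha(m,n)\le B(m^qn+n^qm)$ for some $q>1$ and
$B<\infty$, and that initially all particles have size $1$. There is a constant
$c_1=c_1(q,B)>0$ such that, for all $N\ge21$,
\[
c_1(\log N)^{1-q}\le\bE_N\tilde\tau\le C_1(\log N)^{1-q}.
\]
\end{theorem}

\begin{remark}
The time scale $(\log N)^{1-q}$ was predicted by Malyshkin and Goodman
\cite{MG} from a simplified model of runaway growth.
\end{remark}

As in \cite{J1,R}, we estimate stopping times by Dynkin's formula. We need only
the following form. Let $T$ be the hitting time of a set $S$ of configurations.
If a function $V$ satisfies $\cA V\ge\gamma>0$ outside $S$, then
\begin{equation}\label{dynkin}
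\bE_NT\le\frac{\max V-\min V}{\gamma}.
\end{equation}
Indeed, the state space is finite, so for every $t$,
\[
\gamma\,\bE_N(T\wedge t)\le\bE_N\int_0^{T\wedge t}\cA V(\bx(u))\,du
=\bE_N\bigl[V(\bx(T\wedge t))-V(\bx(0))\bigr],
\]
and \eqref{dynkin} follows by letting $t\to\infty$.

The rest of the paper is arranged as follows. Section~\ref{sec2} proves
Theorem~\ref{th-simple}. Section~\ref{sec3} proves Theorems~\ref{th-R}
and~\ref{th-main}, and relies only on \eqref{dynkin}. Section~\ref{sec4} proves
Theorem~\ref{th-sharp}.

\section{Simple gelation}\label{sec2}

\begin{proof}[Proof of Theorem~\ref{th-simple}]
Since $2a>1$, we can choose $s\in(0,1)$ with $r:=2a+s>2$. The function
$V(\bx)=-N^{-1}\sum_ix_i^s$ takes values in $[-1,0]$. For $m\le n$, concavity
gives
\[
m^s+n^s-(m+n)^s\ge m^s-smn^{s-1}\ge(1-s)m^s.
\]
Since $x_j\le x_i$ for each of the $j-1$ indices $i<j$, it follows that
\[
\cA V\ge\frac{1-s}{N^2}\sum_{j=2}^K(j-1)x_j^r .
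\]
On the other hand, by H\"older's inequality,
\[
(N-x_1)^r=\Bigl(\sum_{j=2}^Kx_j\Bigr)^r
\le\Bigl(\sum_{j=1}^Nj^{-1/(r-1)}\Bigr)^{r-1}\sum_{j=2}^K(j-1)x_j^r .
\]
As $r>2$, comparison with an integral bounds the first factor on the right by
$DN^{r-2}$, where $D=\bigl(\frac{r-1}{r-2}\bigr)^{r-1}$. Hence
$\cA V\ge(1-s)D^{-1}(1-\delta)^r$ whenever $x_1<\delta N$. Now apply
\eqref{dynkin}.
\end{proof}

\section{Instantaneous gelation}\label{sec3}

In this section $\alpha(m,n)\ge m^q+n^q$ with $q>1$. Set
\[
\e=\frac{q-1}{q+1},\qquad
I=\int_0^\infty\log(1+u^{-q})\,du,\qquad
\lambda=\Bigl(\frac{\e\log N}{I}\Bigr)^q .
\]
The integral is finite because $q>1$. Define
\begin{equation}\label{psi}
\psi(n)=\prod_{\ell=1}^{n-1}\Bigl(1+\frac\lambda{\ell^q}\Bigr),\qquad
Z(\bx)=\sum_{i=1}^Kx_i\psi(x_i),
\end{equation}
with $\psi(1)=1$. Both theorems rest on the following estimate.

\begin{theorem}\label{th-drift}
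The function $V=\log(Z/K)$ takes values in $[0,2\log N]$, and
\[
\cA V\ge2^{-q-1}\lambda
\]
at every configuration with $K\ge2$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{th-main} and~\ref{th-R}]
By Theorem~\ref{th-drift} and \eqref{dynkin} with $S=\{K=1\}$,
\[
\bE_N\tilde\tau\le\frac{2^{q+2}\log N}{\lambda}
=2^{q+2}(I/\e)^q(\log N)^{1-q},
\]
which is \eqref{eq-main}. In the setting of Theorem~\ref{th-R} we have
$T_k(\delta)\le\tilde\tau$, $\theta<q-1$ and $\log N>1$. So \eqref{eq-R} holds
with $C=C_1(q)$.
\end{proof}

Here is the reason for the choice of $V$. A particle surrounded by monomers
grows from size $n$ to size $n+1$ at a rate of about $n^q$ or more. The weight
$\psi$ is an eigenfunction of this birth process:
\begin{equation}\label{eigen}
n^q\bigl(\psi(n+1)-\psi(n)\bigr)=\lambda\psi(n).
\end{equation}
We therefore expect $\log Z$ to increase at a speed of order $\lambda$, although
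it is confined to an interval of length $I\lambda^{1/q}$. This reasoning breaks
down only when some particle is very large. But such a particle absorbs the
others so fast that $-\log K$ increases at the required speed.

\begin{proof}[Proof of Theorem~\ref{th-drift}]
The weight $\psi$ is increasing. Comparing a sum with an integral,
\[
0\le\log\psi(n)\le\int_0^\infty\log(1+\lambda u^{-q})\,du
=I\lambda^{1/q}=\e\log N .
\]
Thus $1\le\psi\le N^\e$, and in particular $\lambda<\psi(2)\le N^\e$. It
follows that $N\le Z\le N^{1+\e}$. Since $1\le K\le N$, we get
$0\le V\le2\log N$.

When particles $i$ and $j$ merge, $K$ decreases by $1$ and $Z$ increases by
\begin{equation}\label{Delta}
\Delta_{ij}=x_i\bigl(\psi(x_i+x_j)-\psi(x_i)\bigr)
+x_j\bigl(\psi(x_i+x_j)-\psi(x_j)\bigr)\in[0,\,2x_1N^\e].
\end{equation}
So every merger increases both $\log Z$ and $-\log K$, and we may discard
either term when we bound $\cA V$ from below.

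\smallskip
\emph{Case 1: $2x_1\le N^{1-\e}$.} By convexity,
$\alpha(n,m)\ge2^{1-q}(n+m)^q$. Together with \eqref{eigen}, this gives, for
all $m,n\ge1$,
\[
\alpha(n,m)\bigl(\psi(n+m)-\psi(n)\bigr)
\ge2^{1-q}\sum_{\ell=n}^{n+m-1}\ell^q\bigl(\psi(\ell+1)-\psi(\ell)\bigr)
\ge2^{1-q}\lambda m\psi(n).
\]
For each $i$ we have $\sum_{j\ne i}x_j\ge N-x_1\ge N/2$. Therefore
\begin{align*}
\cA Z&=\frac1N\sum_ix_i\sum_{j\ne i}\alpha(x_i,x_j)
\bigl(\psi(x_i+x_j)-\psi(x_i)\bigr)\\
&\ge\frac{2^{1-q}\lambda}N\sum_ix_i\psi(x_i)\sum_{j\ne i}x_j
\ \ge\ 2^{-q}\lambda Z .
\end{align*}
By \eqref{Delta}, $0\le\Delta_{ij}\le N\le Z$. Since $\log(1+u)\ge u/2$ on
$[0,1]$, we conclude that
\[
\cA V\ge\frac1N\sum_{i<j}\alpha(x_i,x_j)\log\Bigl(1+\frac{\Delta_{ij}}Z\Bigr)
\ge\frac{\cA Z}{2Z}\ge2^{-q-1}\lambda .
\]

\smallskip
\emph{Case 2: $2x_1>N^{1-\e}$.} The largest particle merges with each of the
other $K-1$ particles at rate at least $x_1^q/N$. Each such merger increases
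$V$ by at least $\log\frac K{K-1}\ge\frac1K$. Since $K\ge2$ and
$q(1-\e)-1=\e$,
\[
\cA V\ge\frac{K-1}K\cdot\frac{x_1^q}N
\ge2^{-q-1}N^{q(1-\e)-1}=2^{-q-1}N^\e\ge2^{-q-1}\lambda .\qedhere
\]
\end{proof}

\section{Complete gelation}\label{sec4}

The upper bound in Theorem~\ref{th-sharp} is Theorem~\ref{th-main}. For the
lower bound we use the familiar comparison between coagulation and random
graphs (see \cite{A,AIM}), followed by the standard count of trees.

\begin{proof}[Proof of Theorem~\ref{th-sharp}]
Let $\ell=\lceil\log N\rceil$, so that $4\le\ell\le N$. Set
$\rho=2B\ell^{q-1}$ and $t=e^{-2}/\rho$. Then $\alpha(m,n)\le\rho mn$ for
$m,n<\ell$.

Up to time $\sigma_\ell$, the process can be constructed as follows. Regard the
particles as the blocks of a partition of $\{1,\dots,N\}$, initially into
singletons. Give each pair of points an independent Poisson clock of rate
$\rho/N$. When the clock of a pair rings and its points lie in distinct blocks,
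of sizes $m$ and $n$, merge these blocks with probability
$\alpha(m,n)/(\rho mn)$. There are $mn$ pairs joining the two blocks, so they
merge at the correct rate $\alpha(m,n)/N$.

Let $G$ be the graph of the pairs whose clocks ring by time $t$. Its edges are
present independently, each with probability at most $\rho t/N=e^{-2}/N$. Every
block formed by time $t\wedge\sigma_\ell$ is connected in $G$. So if
$\sigma_\ell\le t$, then $G$ contains a tree with $\ell$ vertices. By Cayley's
formula there are $\ell^{\ell-2}$ trees on a given set of $\ell$ vertices.
Using $\binom N\ell\le(eN/\ell)^\ell$, we obtain
\[
\bP_N(\sigma_\ell\le t)\le\binom N\ell\ell^{\ell-2}
\Bigl(\frac{e^{-2}}N\Bigr)^{\ell-1}
\le\frac{Ne^{2-\ell}}{\ell^2}\le\frac{e^2}{\ell^2}\le\frac12 .
\]
Since $\tilde\tau\ge\sigma_\ell$ and $\ell\le2\log N$,
\[
\bE_N\tilde\tau\ge\frac t2\ge\frac{(2\log N)^{1-q}}{4e^2B}.\qedhere
\]
\end{proof}

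\begin{thebibliography}{99}

\bibitem{A}
\textsc{Aldous, D. J.} (1999). Deterministic and stochastic models for
coalescence (aggregation and coagulation): A review of the mean-field theory
for probabilists. \emph{Bernoulli} \textbf{5} 3--48.

\bibitem{AIM}
\textsc{Andreis, L., Iyer, T.} and \textsc{Magnanini, E.} (2023). Gelation in
cluster coagulation processes. arXiv:2308.10232.

\bibitem{BCSZ}
\textsc{Ball, R. C., Connaughton, C., Stein, T. H. M.} and
\textsc{Zaboronski, O.} (2010). Instantaneous gelation in Smoluchowski's
coagulation equation revisited. arXiv:1012.4431.

\bibitem{CdC}
\textsc{Carr, J.} and \textsc{da Costa, F. P.} (1992). Instantaneous gelation
in coagulation dynamics. \emph{Z. Angew. Math. Phys.} \textbf{43} 974--983.

\bibitem{EMP}
\textsc{Escobedo, M., Mischler, S.} and \textsc{Perthame, B.} (2002). Gelation
in coagulation and fragmentation models. \emph{Comm. Math. Phys.} \textbf{231}
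157--188.

\bibitem{F}
\textsc{Fournier, N.} (2025). On gelation for the Smoluchowski equation.
arXiv:2501.03867.

\bibitem{J1}
\textsc{Jeon, I.} (1998). Existence of gelling solutions for
coagulation--fragmentation equations. \emph{Comm. Math. Phys.} \textbf{194}
541--567.

\bibitem{J2}
\textsc{Jeon, I.} (1999). Spouge's conjecture on complete and instantaneous
gelation. \emph{J. Stat. Phys.} \textbf{96} 1049--1070.

\bibitem{MG}
\textsc{Malyshkin, L.} and \textsc{Goodman, J.} (2001). The timescale of
runaway stochastic coagulation. \emph{Icarus} \textbf{150} 314--322.

\bibitem{R}
\textsc{Rezakhanlou, F.} (2013). Gelation for Marcus--Lushnikov process.
\emph{Ann. Probab.} \textbf{41} 1806--1830. arXiv:1306.3334.

\bibitem{vD}
\textsc{van Dongen, P. G. J.} (1987). On the possible occurrence of
instantaneous gelation in Smoluchowski's coagulation equation.
\emph{J. Phys. A} \textbf{20} 1889--1904.

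\end{thebibliography}

\end{document}
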